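# Perturbation theory for the modified nonlinear Schrödinger solitons up to the algebraic limit: collapse by gain and compression by loss

Claude

*Autonomous unpublished manuscript*

**Abstract**

The adiabatic approximation for solitons of the modified nonlinear Schrödinger equation with linear gain or loss is proved, and the evolution is followed into the algebraic limit, where that approximation is singular. For the gauge equivalent Gerdjikov–Ivanov and Chen–Lee–Liu equations, arbitrarily weak linear gain makes every pulse close to a soliton collapse at a finite distance. For the modified equation itself, weak loss raises the amplitude of the algebraic soliton above a negative power of the loss coefficient.

## 1. Introduction

Ultrashort pulses in a fiber with appreciable self-steepening obey the modified nonlinear Schrödinger equation (MNLSE)
$$iu_z+\tfrac12u_{\tau\tau}+i\alpha(|u|^2u)_\tau+|u|^2u=\mathcal R,\tag{1}$$
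which is integrable when the perturbation $\mathcal R$ vanishes [1]. Shchesnovich and Doktorov [2] found how a perturbation moves the Riemann–Hilbert data and, discarding the radiation, obtained adiabatic equations for the soliton parameters. Related results, including first-order radiation, appear in Refs. 3–5, and the general method is reviewed in Ref. 6. These calculations are formal, and they leave a question open. The optical energy of a soliton cannot exceed that of the algebraic soliton, $2\pi/|\alpha|$, while linear gain makes it grow exponentially. The adiabatic equations reach this value at a finite distance and lose their meaning there.

Without perturbation, solutions are global below this energy [7] and in fact for all data [8,9], so collapse is impossible. The solitons are orbitally stable [10]; for the algebraic case see Refs. 11 and 12. Modulation equations have been justified for other models, for solitons that stay in a nondegenerate range [13,14]. A transient "quasicollapse" caused by weak dissipation has been seen numerically for solitons on a nonzero background [15]. We know of no theorem describing gain or loss near the algebraic limit.

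For $\alpha>0$ (otherwise reflect $\tau$), put $u=(2\alpha)^{-1/2}e^{i\tau/\alpha-iz/2\alpha^2}q(x,t)$, $x=\tau-z/\alpha$, $t=z/2$. Then Eq. (1) becomes
$$q_t=\mathcal K(q)+f,\qquad \mathcal K(q)=iq_{xx}-(|q|^2q)_x.\tag{2}$$
Our theorems concern
$$f=\varepsilon(1-2iam)q,\qquad m=\int_{-\infty}^x|q|^2,\qquad a\in\mathbb R.\tag{3}$$
For $v=qe^{iam}$ this is plain linear gain or loss in Kundu's equation [16]:
$$iv_t+v_{xx}+2i(1-a)|v|^2v_x+i(1-2a)v^2\bar v_x+a(a-\tfrac12)|v|^4v=i\varepsilon v.\tag{4}$$
The value $a=0$ gives the MNLSE and $a=\frac12$ the Chen–Lee–Liu equation. The value $a=1$ gives the Gerdjikov–Ivanov equation, which is the canonical equation (4) of Ref. 2.

We prove three results. First, the adiabatic law holds at distances of order $1/|\varepsilon|$ for all $H^1$ data near a soliton. Second, and this is the main result, for $a>\frac38$ and small $\varepsilon>0$ **all these solutions blow up at a finite distance**. We find this distance to leading order and identify the profile as the algebraic soliton. Third, in the MNLSE weak loss **compresses** the algebraic soliton by a factor that diverges as $\varepsilon\to0$.

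We remove the soliton by the known Darboux transformation [17,18] and apply a virial identity to the remainder. Removing a soliton to study its stability goes back at least to Ref. 19, and virial estimates after a Darboux transformation occur in Ref. 20. The new ingredient is an averaging estimate whose constants grow only polynomially in the algebraic limit. It can therefore be combined with an energy inequality that becomes stronger in the same limit.

Sec. 2 collects the exact identities. Sec. 3 describes a soliton accompanied by radiation, and Sec. 4 the evolution of its spectral data. The three theorems are stated and proved in Sec. 5. Their limitations are discussed in the last section.

## 2. Spectral problem and Darboux transformation for MNLSE

Define
$$\rho=|q|^2,\quad \nabla q=q_x+\tfrac{3i}4\rho q,\quad j=\operatorname{Im}(\bar q\nabla q),\quad p=\tfrac14\rho^2-j,\quad e=|\nabla q|^2-\tfrac1{16}\rho^3 .$$
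For $\varepsilon=0$ and $a=\frac34$, Eq. (4) reads $iv_t+v_{xx}=(j-\frac3{16}\rho^2)v$. Hence, for $f=0$,
$$\rho_t=-2j_x,\qquad p_t=(2e-\tfrac12\rho_{xx})_x,\tag{5}$$
and $M=\int\rho$, $P=\int p$, $E=\int e$ are conserved. Let a dot denote $d/ds$, where $s=2|\varepsilon|t$, and let $\pm$ be the sign of $\varepsilon$. Varying these integrals in the direction (3) gives
$$\pm\dot M=M,\qquad \pm\dot P=P+(a-\tfrac12)\!\int\!\rho^2,\qquad \pm\dot E=E+(\tfrac32-2a)\!\int\!\rho j-\tfrac18\!\int\!\rho^3 .\tag{6}$$

The Cauchy problem (2), (3) is treated by the method of Hayashi and Ozawa [21]. Put $v=qe^{im}$, $v_1=v_x-\frac i2|v|^2v$ and $\Omega=\varepsilon(1+2i(1-a)m)$. Then
$$v_t=iv_{xx}+v^2\bar v_1+\Omega v,\qquad v_{1t}=iv_{1xx}-v_1^2\bar v+\Omega v_1+i\varepsilon(1-2a)|v|^2v .$$
Smooth solutions exist locally by the energy method, since $v^2\bar v_x$ loses no derivative. The system is cubic and contains no derivatives in the nonlinearity. Strichartz estimates therefore control solutions and their differences for a time depending only on $\|q(0)\|_{H^1}$, uniformly in $|\varepsilon|\le1$. Thus the problem is locally well posed in $H^1$, its solutions are limits of smooth ones, and $\|q(t)\|_{H^1}\to\infty$ if the lifespan $T$ is finite.

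The spectral problem is [1]
$$\psi_x=U(k,q)\psi,\qquad U=\begin{pmatrix}-ik^2&kq\\-k\bar q&ik^2\end{pmatrix}.\tag{7}$$
For $q\in H^1$ and $\operatorname{Im}k^2>0$ it has Jost solutions $\psi^-\sim e^{-ik^2x}(1,0)^t$ at $-\infty$ and $\psi^+\sim e^{ik^2x}(0,1)^t$ at $+\infty$. They are holomorphic in $k$ and smooth in $q$, because the Riccati equation for $\psi_2/\psi_1$, or its reciprocal, is solved by contraction in $H^1$ on a distant half-line.

Let $\lambda$ lie in the open first quadrant. We call $\zeta=\lambda^2$ an eigenvalue if $\psi^-=b\psi^+$ at $k=\lambda$, and write
$$\zeta=re^{i\phi},\quad \delta=\pi-\phi,\quad \kappa=\operatorname{Im}\zeta,\quad c=-4\operatorname{Re}\zeta,\quad Y=\frac{\ln|b|}{2\kappa}.$$
The scaling $q\to r^{-1/2}q(x/r,t/r^2)$ reduces $r$ to $1$ and replaces $\varepsilon$ by $\varepsilon/r^2$.

From an eigenfunction $\psi$ we form
$$d=\lambda|\psi_1|^2+\bar\lambda|\psi_2|^2,\quad \beta=2\arg d,\quad w=-\frac{4\kappa\psi_1\bar\psi_2}{\bar d},\quad y=q-w,\quad \tilde q=e^{-2i\beta}y .\tag{8}$$
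Here $w\in H^1$ is the soliton part and $\tilde q\in H^1$ is the radiation. A tilde will mark quantities computed from $\tilde q$. We have $|\beta|\le\phi$ and $\beta(\mp\infty)=\pm\phi$. Since $|\psi_{1,2}|^2=|d|\sin\frac{\phi\pm\beta}2/(\sqrt r\sin\phi)$, Eqs. (7) and (8) give
$$|w|^2=8r(\cos\beta-\cos\phi),\tag{9}$$
$$(\ln|d|)_x=2r\sin\beta+\tfrac12\operatorname{Im}(y\bar w),\qquad \beta_x=-\tfrac12|w|^2-\operatorname{Re}(y\bar w)=\tfrac12(\tilde\rho-\rho),\tag{10}$$
$$w_x=\tfrac{ic}2w+\big(2r\sin\beta-\tfrac i4|w|^2\big)(q+y)-\tfrac i2\bar qw^2 .\tag{11}$$

Put $G=e^{-i\beta}$ and $H=\frac i2Gw$. Eqs. (9)–(11) imply $G_x=H\bar q-\bar H\tilde q$ and $H_x=r(q-\tilde q)$. Consequently the dressing matrix
$$\Gamma(k)=\begin{pmatrix}k^2G-r&kH\\-k\bar H&k^2\bar G-r\end{pmatrix}$$
satisfies
$$\Gamma_x+\Gamma U(k,q)=U(k,\tilde q)\Gamma,\qquad \det\Gamma=(k^2-\zeta)(k^2-\bar\zeta).\tag{12}$$
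For every vector $\chi$,
$$\Gamma(\lambda)\chi=2i\kappa\lambda\det(\psi,\chi)\,\hat\psi,\qquad \hat\psi=(-\bar\psi_2/d,\ \bar\psi_1/\bar d)^t .\tag{13}$$
It follows that $\hat\psi_x=U(\lambda,\tilde q)\hat\psi$.

We use two known facts about smooth solutions of $q_t=\mathcal K(q)$. The functions $e^{-2ik^4t}\psi^-$ and $e^{2ik^4t}\psi^+$ solve both equations of the Lax pair [1], so $\zeta$ is constant and $Y_t=c$. Also, if $\psi$ solves both Lax equations, then $\tilde q_t=\mathcal K(\tilde q)$ [17,18].

Next we compare the integrals of $q$ and $\tilde q$. Let $v=qe^{im}$ and $\tilde v=ye^{im}$. By Eq. (10), $\tilde v$ equals $\tilde qe^{i\tilde m}$ up to a constant phase. With $J[v]=\operatorname{Im}(\bar vv_x)$ we have $p=\frac12\rho^2-J[v]$ and $e=|v_x|^2-\frac12\rho J[v]$. For $W=v-\tilde v$ and $Z=v+\tilde v$, Eq. (11) becomes
$$W_x=iKW+SZ,\qquad K=\tfrac c2+\tfrac14|Z|^2,\qquad S=2r\sin\beta .\tag{14}$$
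Write $\bar WZ=A+iB$, so that $A=-2\beta_x$ and $B=2\operatorname{Im}(y\bar w)$. Eqs. (9) and (14) give
$$\begin{aligned}
&J[v]-J[\tilde v]=\tfrac12B_x+KA, && |v_x|^2-|\tilde v_x|^2=K(B_x+KA)+2SK_x,\\
&J[W]=K|W|^2+SB, && AJ[Z]=|Z|^2(B_x+KA)-\tfrac12B(|Z|^2)_x,\\
&(|W|^2)_x=2SA, && 2S_x=(\tfrac c2-\tfrac14|W|^2)A .
\end{aligned}$$
Using also $2(\rho+\tilde\rho)=|Z|^2+|W|^2$ and $2(J[v]+J[\tilde v])=J[Z]+J[W]$, we find
$$p-\tilde p=-\big(2S+\tfrac12B\big)_x,\qquad e-\tilde e=\Big(2KS+\tfrac c2B+\tfrac1{16}(|Z|^2-|W|^2)B\Big)_x .\tag{15}$$
Integration recovers, for $H^1$ potentials, the familiar trace relations (cf. Ref. 8)
$$M=4\phi+\mu,\qquad P=8\kappa+\tilde P,\qquad E=8r^2\sin2\phi+\tilde E,\qquad \mu=\|\tilde q\|_2^2 .\tag{16}$$

## 3. Soliton of MNLSE in the presence of radiation

Let $D=\lambda e^{2\kappa x}+\bar\lambda e^{-2\kappa x}$. The soliton and its algebraic limit are
$$Q_\zeta=4\kappa e^{icx/2}\frac{\bar D}{D^2},\qquad Q_{-1}=4e^{2ix}\frac{1-4ix}{(1+4ix)^2}.\tag{17}$$
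Substitution shows that $Q_\zeta$ has the eigenfunction $(e^{-i\bar\zeta x}/D,\,-e^{i\bar\zeta x}/\bar D)^t$, for which $\tilde q=0$.

Fix $\phi_*\in(0,\pi/2)$. We call an eigenvalue of $q$ *admissible* if
$$\phi>\phi_*,\qquad \nu\equiv\mu+r^{-2}\|\tilde q_x\|_2^2<\nu_*,\tag{18}$$
where $\nu_*\le1$ is a sufficiently small constant depending only on $\phi_*$. It is essential that $\nu_*$ does not shrink as $\phi\to\pi$. By the Gagliardo–Nirenberg inequality, $\frac12\|\tilde q_x\|_2^2\le\tilde E\le2\|\tilde q_x\|_2^2$ whenever $\mu<\nu_*$.

In Secs. 3 and 4 the eigenvalue is admissible. Estimates are written for $r=1$ and transferred to other $r$ by scaling. The notation $f_1\preceq f_2$ means $f_1\le C\kappa^{-n_0}f_2$, where $n_0$ is an absolute exponent and $C$ depends only on $\phi_*$ and $a$. From Eqs. (8)–(11) and (16),
$$\tfrac\kappa2|\psi|^2\le|d|\le|\psi|^2,\qquad |w|\le4,\qquad \|\tilde q\|_\infty^2\le\nu,\qquad \|w\|_{H^1}+\|q\|_{H^1}\le C .\tag{19}$$

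We first locate the soliton. Let $\beta_0=\phi_*/2$. Where $|\beta|\le\beta_0$, Eq. (9) bounds $|w|$ from below, so $\beta_x\le-1/C$. Hence $\beta$ crosses $[-\beta_0,\beta_0]$ once, on an interval of bounded length, and has a unique zero $X$. We have $|\psi_1|\ge|\psi_2|$ exactly for $x\le X$. Evaluating $w$ at $X$ also shows that $\|q\|_\infty^2$ is comparable to $r$.

Where $|\beta|\ge\beta_0$, we have $|w|^2\le8(1+\cos\beta)\le C\sin^2\beta$. There Eq. (10) gives
$$\operatorname{sgn}\beta\,(\ln|d|)_x\ge|\sin\beta|\ge\gamma\equiv\kappa\sin\beta_0 .$$
Therefore
$$|\psi(x')|^2\preceq e^{-\gamma|x'-x|}|\psi(x)|^2\quad\text{if $x$ lies between $X$ and $x'$.}\tag{20}$$
We normalize $|\psi(X)|=1$ and measure the radiation near the soliton by
$$\eta=\int e^{-\gamma|x-X|/4}|\tilde q|\,dx .$$

Now replace $\hat\psi$ by the free solution $e^{-i\zeta\sigma_3(x-X)}\hat\psi(X)$. Inverting Eq. (13) produces the eigenfunction $\psi^0$ of a pure soliton $q^0=e^{i\theta}Q_\zeta(\cdot-X)$. The superscript $0$ will refer to this soliton.

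For $x\le X$ the ratio $\hat g=\hat\psi_1/\hat\psi_2$ satisfies $|\hat g|\le1$ and
$$\hat g_x=-2i\zeta\hat g+\lambda\tilde q+\lambda\overline{\tilde q}\,\hat g^2,\qquad (\ln\hat\psi_2)_x=i\zeta-\lambda\overline{\tilde q}\,\hat g .$$
Thus
$$|\hat g-\hat g^0|\le2\int_x^Xe^{-2\kappa(x'-x)}|\tilde q(x')|\,dx',\qquad |\ln(\hat\psi_2/\hat\psi_2^0)|\le\int_x^X|\tilde q| .$$
The quantities $w$, $\beta$ and $\hat\psi_2\psi$ are explicit functions of $\hat g$. Their Lipschitz constants are $\preceq1$, because $|\bar\lambda+\lambda|\hat g|^2|\ge\kappa/2$. The half-line $x\ge X$ is treated in the same way with the components exchanged. Since $|\int_X^x|\tilde q||\le\eta e^{\gamma|x-X|/4}$, Eq. (20) yields
$$|w-q^0|\preceq\eta\,e^{\gamma|x-X|/4},\qquad |\psi-\psi^0|\preceq\eta\,e^{-\gamma|x-X|/4}.\tag{21}$$
Young's inequality gives $\|w-q^0\|_2+\|\beta-\beta^0\|_2\preceq\|\tilde q\|_2$. Together with Eq. (11), this implies
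$$\|q-q^0\|_{H^1}\preceq\|\tilde q\|_{H^1},\qquad \int|w||\tilde q|\preceq\eta+\mu .\tag{22}$$

The integrals in Eq. (6) can be estimated with no loss in $\kappa$. If $I$ is any of $\int\rho^2$, $\int\rho^3$, $\int\rho j$, then
$$|I(q)-I(Q_\zeta)|\le C\Big(\int|w||\tilde q|+\nu\Big).\tag{23}$$
Indeed, up to errors of this size we may replace $\rho$ by $|w|^2$ and one factor $|w|^2$ by $-2\beta_x$. By Eq. (9), the first two integrals then become integrals in $\beta$ over $[-\phi,\phi]$, which depend only on $\zeta$. For the third, Eq. (15) gives
$$\int\rho j=\int\Big(\tfrac14\rho^3+4\rho\cos\beta\,\beta_x-\rho\tilde p-\tfrac12\rho_xB\Big).$$
The first two terms are treated as before. The last two are errors, since $|B|\le2|w||\tilde q|$ and $|\rho_x|\le C(1+|\tilde q_x|)$.

For $Q_\zeta$ itself, $j=c\rho/2$ by Eq. (14), and
$$\int\rho^2=32r(\sin\phi-\phi\cos\phi),\qquad \int\rho^3=128r^2\int_{-\phi}^{\phi}(\cos\beta-\cos\phi)^2d\beta .$$
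The right side of Eq. (23) is at most $C\sqrt\nu$. Hence Eqs. (6) and (16) give, uniformly as $\delta+\nu\to0$,
$$\pm\dot M=4\pi+o(1),\qquad \pm\dot P=\big[16\pi(2a-1)+o(1)\big]r,\qquad \pm\dot E=\big[16\pi(3-8a)+o(1)\big]r^2 .\tag{24}$$

## 4. Perturbation-induced evolution of spectral data

Let a prime denote the first variation caused by $q'=f$ and by a shift $\lambda'$. Eq. (7) gives
$$\partial_x\det(\psi,\psi')=\lambda'n-\lambda(f\psi_2^2+\bar f\psi_1^2),\qquad n=4i\lambda\psi_1\psi_2-q\psi_2^2-\bar q\psi_1^2 .\tag{25}$$
Up to a nonzero factor, the integral of the right side is the variation of $\det(\psi^-,\psi^+)$. If $N=\int n\ne0$, the implicit function theorem shows that $\zeta$, $Y$ and $\tilde q\in H^1$ are locally $C^1$ functions of $q\in H^1$, with
$$\zeta'=\frac{2\zeta}{N}\int(f\psi_2^2+\bar f\psi_1^2).\tag{26}$$

We now show that $|N|\ge\kappa^2/C$. Let $\chi_x=U\chi+U_k\psi$ at $k=\lambda$, so that $\det(\psi,\chi)$ is an arbitrary primitive of $n$. Differentiating Eq. (12) in $k$ shows that $\Gamma_k\psi+\Gamma\chi$ solves the spectral problem of $\tilde q$. By Eq. (13) we obtain two such solutions,
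$$\Phi_\mp=\Gamma_k(\lambda)\psi+2i\kappa\lambda\,\hat\psi\int_{\mp\infty}^xn,\qquad \Phi_--\Phi_+=2i\kappa\lambda N\hat\psi .$$
By Eq. (20), $\Phi_\mp$ vanishes at $\mp\infty$. Differentiating $\det(\Gamma\psi,\Gamma\chi)=\det\Gamma\,\det(\psi,\chi)$ in $k$ gives $\det(\Phi_\mp,\hat\psi)=2$, so $|\Phi_\mp|\ge2/|\hat\psi|$.

Since $|\tilde q|\le\operatorname{Im}\lambda$, any solution $\Phi$ of this spectral problem satisfies
$$(|\Phi_1|^2-|\Phi_2|^2)_x=2\kappa|\Phi|^2+4\operatorname{Re}\lambda\,\operatorname{Re}(\tilde q\bar\Phi_1\Phi_2)\ge\kappa|\Phi|^2 .$$
Also $|\Phi|$ changes by a bounded factor on a unit interval. At $x=X$ the form $|\Phi_1|^2-|\Phi_2|^2$ is therefore at least $\kappa|\Phi_-|^2/C$ on $\Phi_-$ and at most $-\kappa|\Phi_+|^2/C$ on $\Phi_+$. Subtracting, we get $|\Phi_--\Phi_+|\ge\kappa|\Phi_-|/C$. Hence
$$|N|\ge C^{-1}|\hat\psi(X)|^{-2}\ge\kappa^2/C .$$
In particular, admissibility is an open condition, and $|\zeta'|\preceq\|f\|_2$.

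To estimate the other data, put $g=\psi_2/\psi_1$. For $x\le X$ we have $|g|\le\min(1,|w|/2\kappa)$, $|n|\le C(|g|+|q|)|\psi|^2$ and $g'=\psi_1^{-2}\det(\psi,\psi')$. Integrating Eq. (25) from $-\infty$ and using Eq. (20) and Young's inequality, we find
$$\|g'\|_{L^2\cap L^\infty(-\infty,X)}\preceq\|f\|_2 .$$
The same holds for $1/g$ on $(X,\infty)$. Eq. (8) then bounds $\tilde q'$. Further, for $x_0$ near $X$, the definition of $b$ gives
$$2\kappa(Y-x_0)=\ln|g(x_0)|+\operatorname{Re}\int_{-\infty}^{x_0}\lambda qg-\operatorname{Re}\int_{x_0}^\infty\lambda\bar q/g .$$
We evaluate this identity and its variation at fixed $x_0=X$. Altogether,
$$|Y-X|\preceq1,\qquad |\zeta'|+|Y'|+\|\tilde q'\|_2\preceq\|f\|_2 .\tag{27}$$
By the chain rule and the facts quoted in Sec. 2, a smooth solution of Eq. (2) obeys the exact equations
$$\zeta_t=\zeta',\qquad Y_t=c+Y',\qquad \tilde q_t=\mathcal K(\tilde q)+\tilde q' .\tag{28}$$

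The adiabatic approximation of Ref. 2 replaces $(q,\psi)$ by $(q^0,\psi^0)$ in Eq. (26). By Eqs. (20), (21) and the bound on $N$, the error is $\preceq\eta\|f\|_2$ for any $f$.

For the perturbation (3) we may also replace $q$ by $q^0$ in $f$. A constant phase does not move $\zeta$, so $m$ can be counted from $X$, and then Eq. (21) bounds the additional error by $\preceq|\varepsilon|\eta$. At a pure soliton, $\mu$, $\tilde P$ and $\tilde E$ have zero first variation. The value of Eq. (26) there is thus fixed by Eqs. (6) and (16):
$$\pm\dot\phi=\phi,\qquad \pm\dot\kappa=\kappa+(4a-2)r(\sin\phi-\phi\cos\phi).$$
Consequently, in the presence of radiation,
$$\Big|\frac{\dot\zeta}{\zeta}\mp F(\phi)\Big|\preceq\eta,\qquad F(\phi)=(4a-1)(1-\phi\cot\phi)+i\phi .\tag{29}$$

It remains to show that $\eta$ is small on average.

**Proposition.** *There are an absolute $\sigma\in(0,\frac1{20}]$ and $h_0>0$ with the following property. Let a smooth solution of Eq. (2), with arbitrary $f$, carry a continuous admissible eigenvalue for $0\le t\le t_1$. Suppose that*
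$$\|f\|_2\le h\le h_0,\qquad t_1\le L\equiv h^{-1/3},\qquad r(0)=1,\qquad \kappa(0)\ge\tfrac12h^\sigma .$$
*Then $\ln\zeta$ and $\mu$ differ from their initial values by at most $h^{1/2}$. If $t_1=L$, then*
$$\frac1L\int_0^L\eta\,dt\preceq h^{1/18}+\iota\,\mu(0),\tag{30}$$
*where $\iota=0$ for $c(0)\ge0$ and $\iota=1$ otherwise.*

*Proof.* Choose $\sigma$ and $h_0$ so that each of the finitely many factors hidden in $\preceq$ is at most $h^{-1/400}$. Eqs. (27), (28) and a continuity argument give $|\zeta(t)-\zeta(0)|\preceq h^{2/3}$. Together with Eq. (16), this proves the first claim. With $c_0=c(0)$, the same equations give
$$|X(t)-X(0)-c_0t|\preceq1 .$$
So the soliton stays near a straight line, however the radiation is distributed.

Put $R=h^{-1/9}$, $\xi=(x-X(0)-c_0t)/R$, $\omega=\operatorname{sech}^2\xi$, and
$$V=-R\int\tanh\xi\,\big(\tilde p+\tfrac{c_0}2\tilde\rho\big)dx .$$
Then $|V|\le CR$, and Eqs. (5) and (28) give
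$$V_t=\int\omega\Big(2\big|\nabla\tilde q-\tfrac{ic_0}2\tilde q\big|^2+\tfrac{c_0}4\tilde\rho^2-\tfrac18\tilde\rho^3\Big)-\tfrac12\int\omega_{xx}\tilde\rho+O(R\|\tilde q'\|_2).$$
In the last term the derivative has been moved off $\tilde q'$ by parts.

Let $\mathcal D=\int\omega(\partial_x|\tilde q|)^2$ and $\Lambda=\|\omega^{1/2}\tilde\rho\|_\infty$. We have $|\nabla\tilde q-\frac{ic_0}2\tilde q|\ge|\partial_x|\tilde q||$ and
$$\Lambda\le(\mu\mathcal D)^{1/2}+\mu/R,\qquad \int\omega\tilde\rho^2\le\mu\Lambda,\qquad \int\omega\tilde\rho^3\le\mu\Lambda^2 .$$
Hence $V_t\ge\mathcal D-C(\iota\mu^3+R^{-2}+R\|\tilde q'\|_2)$. The time average of $\mathcal D$ is therefore at most $C(h^{2/9}+\iota\sup\mu^3)$. Finally, $|\xi|\le1$ at $x=X$ and $R\ge4/\gamma$, so
$$\eta\preceq\Lambda^{1/2}\le(\mu\mathcal D)^{1/4}+R^{-1/2}.$$
Hölder's inequality gives Eq. (30). ∎

For the perturbation (3), all these estimates extend to $H^1$ solutions by approximation. At any moment we can rescale to $r=1$ and apply the Proposition with
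$$h=C_a|\varepsilon|/r^2,$$
where $C_a\ge2$ depends only on $a$. We call the resulting interval a *window*. Its length in $s$ is $\Delta s=2h^{2/3}/C_a$.

Suppose that $h\le h_0$ and $h^\sigma\le\delta\le\pi/2$ at the start of a window. Then $\delta$ stays within $h^{1/2}$ of its starting value. If the window is completed, Eqs. (29) and (30) give
$$|\Delta\ln\phi\mp\Delta s|\le h^{1/20}\Delta s .\tag{31}$$

## 5. Adiabatic approximation and its singular limit

The solution of $\dot\zeta=\pm\zeta F(\phi)$ with initial value $\zeta_0=r_0e^{i\phi_0}$ is
$$\phi_{\rm ad}=\phi_0e^{\pm s},\qquad r_{\rm ad}=r_0\Big(\frac{\phi_{\rm ad}\sin\phi_0}{\phi_0\sin\phi_{\rm ad}}\Big)^{4a-1}.\tag{32}$$
In the notation of Ref. 2, where $a=0$ and $\zeta=2\bar k_1^2/\alpha$, this law reads $dk_1/dz=-\varepsilon_1k_1(1-2\theta\cot2\theta+2i\theta)$. It agrees with Eq. (61) there and corrects a factor and a sign in the linear term of Eq. (60) of the preprint.

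Below, $0<\phi_0<\pi$, $\ell=\|q(0)-Q_{\zeta_0}\|_{H^1}$, and $\phi_*$ is fixed below all the values of $\phi_{\rm ad}$ involved.

**Theorem 1.** *Fix $a$, $\zeta_0$, the sign of $\varepsilon$, and $s_0>0$ with $\phi_0e^{\pm s_0}<\pi$. For sufficiently small $\ell$ and $|\varepsilon|$, the solution of Eqs. (2), (3) exists for $s\le s_0$ and*
$$\inf_{\theta,X}\big\|q(t)-e^{i\theta}Q_{\zeta_{\rm ad}(s)}(\cdot-X)\big\|_{H^1}\le C(\ell+|\varepsilon|^{1/36}).$$
*More precisely, it carries an admissible eigenvalue with*
$$|\zeta-\zeta_{\rm ad}|\le C(\ell+|\varepsilon|^{1/18}),\qquad \|\tilde q\|_{H^1}^2\le C(\ell^2+|\varepsilon|^{1/18}).\tag{33}$$

*Proof.* By the $C^1$ dependence on $q$, initially $|\zeta-\zeta_0|+\|\tilde q\|_{H^1}\le C\ell$. Work on the maximal interval where $|\zeta-\zeta_{\rm ad}|+\|\tilde q\|_{H^1}$ stays below a small fixed number. There the eigenvalue is admissible, $\|q\|_{H^1}$ is bounded, and the factors hidden in $\preceq$ are bounded. Summing Eq. (30) over consecutive windows gives
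$$\int_0^s\eta\le C|\varepsilon|^{1/18}+C\int_0^s\mu .$$
The derivatives of $\mu=M-4\phi$ and $\tilde E=E-8\operatorname{Im}\zeta^2$ vanish at a pure soliton. Comparing with that case by Eqs. (6), (22), (23) and (29), we get
$$|\dot\mu|+|\dot{\tilde E}|\le C(\eta+\mu+\tilde E).$$
Gronwall's inequality, applied first here and then to Eq. (29), gives Eq. (33). Hence the interval extends to $s_0$. The remaining claim follows from Eq. (22). ∎

### *Example 1: linear gain*

**Theorem 2.** *Let $a>\frac38$ and fix $\zeta_0$. There are $\ell_0,\varepsilon_0,C>0$ such that, for $\ell\le\ell_0$ and $0<\varepsilon\le\varepsilon_0$, the solution of Eqs. (2), (3) has a finite lifespan $T$, with*
$$0\le2\varepsilon T-\ln\frac{4\pi}{M(q(0))}\le C(\ell^2+\varepsilon^\sigma).$$
*There are functions $r(t)\to\infty$, $X(t)$ and $\theta(t)$ such that, as $t\to T$,*
$$r^{-1/2}e^{-i\theta}q(X+x/r,\,t)\to Q_{-1}(x)\quad\text{uniformly in }x\in\mathbb R .$$

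*Proof.* Put $\mathcal E=-E$. Fix a small $\delta_1<\pi-\phi_0$ and define $s_1$ by $\phi_{\rm ad}(s_1)=\pi-\delta_1$. By Theorem 1 and Eq. (16), for small $\ell$ and $\varepsilon$ we have at $s_1$
$$\delta\le\tfrac54\delta_1,\qquad M<4\pi,\qquad \mathcal E\ge e_1,$$
where $e_1>0$ is independent of $\ell$ and $\varepsilon$.

Let $\mathcal I=[s_1,s_*)$, with $s_*\le s_1+\delta_1$, be the maximal interval on which the solution exists and this eigenvalue remains admissible with $\delta<2\delta_1$ and $\mathcal E>0$. On $\mathcal I$, Eq. (16) gives
$$\mu=M-4\pi+4\delta\le30\delta_1,\qquad \tilde E+\mathcal E=8r^2\sin2\delta\le16r^2\delta .\tag{34}$$
Thus $\nu\le100\delta_1<\nu_*$. For small $\delta_1$, Eq. (24) yields
$$\dot{\mathcal E}\ge8\pi(8a-3)r^2\ge\frac{\mathcal E}{C\delta}.\tag{35}$$
Also $h\le\varepsilon/\mathcal E$ by Eq. (34). Hence $\Theta=(\varepsilon/\mathcal E)^\sigma$ decreases, satisfies $\Theta\le C\varepsilon^\sigma$, and bounds $h^\sigma$ from above.

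Suppose that $\Theta(s')\le\vartheta\le\Theta(s_1)$ at some $s'\in\mathcal I$. Starting from $s'$, lay consecutive windows as long as $\delta\ge\vartheta$ at their left ends. By Eq. (31), each completed window increases $\phi$. Since $\phi<\pi$, within an $s$-interval of length
$$(1+C\varepsilon^{1/20})\ln\frac{\pi}{\phi(s')}+\vartheta\tag{36}$$
either $\delta$ falls below $\vartheta$ or $\mathcal I$ ends. Until then $\delta\le\delta(s')+\vartheta$. Afterwards $\delta\le2\vartheta$, because any window started at $\delta=\vartheta$ stays below $2\vartheta$ and ends below $\vartheta$. In particular, taking $s'=s_1$ shows that $\delta\le\frac32\delta_1$ on $\mathcal I$.

Now set $\vartheta_i=2^{-i}\Theta(s_1)$, and suppose that $\max(\delta,\Theta)\le\vartheta_i$ at some moment. From then on $\delta\le2\vartheta_i$. By Eq. (35), $\Theta$ is halved within an interval of length $C\vartheta_i$. By Eq. (36), we then reach $\max(\delta,\Theta)\le\vartheta_{i+1}$ within a further $C\vartheta_i$, unless $\mathcal I$ has ended.

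These lengths are summable, and $\Theta$ cannot tend to zero on a compact part of $\mathcal I$. Therefore
$$s_*\le s_1+\ln\frac\pi{\phi(s_1)}+C\varepsilon^\sigma<s_1+\delta_1 .\tag{37}$$

Suppose that the solution still existed at $s_*$. Then $r\le C\|q\|_\infty^2$ would be bounded on $\mathcal I$, while $r^2\delta\ge e_1/16$. So $\zeta$ would remain in a compact subset of the upper half-plane and, by Eq. (27), would converge to an eigenvalue at $s_*$. By Eq. (34) this eigenvalue would be admissible, and all the inequalities defining $\mathcal I$ would hold strictly. This contradicts maximality, so $s_*=2\varepsilon T$. Since $4\phi(s_1)=e^{s_1}M(q(0))-\mu(s_1)$, Eqs. (33) and (37) give the upper bound on $T$.

By Eq. (19), $\|q_x\|_2\le Cr$, so $r\to\infty$. Moreover $\delta\to0$. Otherwise the bound $|\dot\zeta/\zeta|\le C\delta^{-n_0}$, applied from a moment close to $T$, would keep $\delta$ away from zero and $r$ bounded. Since $M\ge4\phi$, the lower bound on $T$ follows.

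Finally, rescale, translate and rotate so that $r=1$, $X=0$ and $w(0)>0$. By Eq. (34), $\|y\|_\infty^4\le C\delta\to0$. The pair $(\beta,w)$ solves Eqs. (10), (11) with initial values tending to $(0,4)$. It therefore converges locally uniformly to $(-2\arctan4x,\,Q_{-1})$. For any fixed $\beta_1\in(0,\pi)$ and $t$ near $T$, we have $\beta_x<0$ wherever $|\beta|=\beta_1$. Hence $|w|^2\le8(1+\cos\beta_1)$ outside a fixed interval, and the convergence is uniform on $\mathbb R$. ∎

Since $|v|=|q|$, this is amplitude blow-up for Eq. (4) from an open set of $H^1$ data. The initial optical energy, close to $4\phi_0$, may be arbitrarily small. By scaling, every $\varepsilon>0$ is covered if the soliton is narrow enough.

### *Example 2: fiber loss*

**Theorem 3.** *Let $a=0$ and $q(0)=Q_{-1}$. There is $s_2>0$ such that, for all $\varepsilon<0$ with $|\varepsilon|$ sufficiently small, the solution exists up to $t_2=s_2/(2|\varepsilon|)$ and*
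$$\|q(t_2)\|_\infty\ge|\varepsilon|^{-\sigma/9}.$$

*Proof.* We first take the datum $Q_\zeta$ with $r=1$ and $\delta=\delta_0\in(0,|\varepsilon|]$, and prove bounds independent of $\delta_0$. Fix a small $\delta_1$ and put $s_2=\delta_1/8$. Below, $o(1)$ denotes quantities that tend to zero with $\delta_1$, uniformly in everything else.

Let $\mathcal I\subset[0,s_2]$ be the maximal initial interval on which the solution exists and the eigenvalue is admissible with $\delta<\delta_1$ and $\mathcal E>0$. Put $\mathcal M=4\pi-M=4\delta-\mu$, which is positive. Then $\nu\le36\delta_1$ on $\mathcal I$, and Eq. (24) gives
$$\dot{\mathcal M}=4\pi+o(1),\qquad \dot P=(16\pi+o(1))r,\qquad \dot{\mathcal E}=(48\pi+o(1))r^2 .\tag{38}$$
Initially $P^2/(\mathcal M\mathcal E)=\tan\delta_0/\delta_0\le\frac43$. By the Cauchy–Schwarz inequality, $P^2\le(\frac43+o(1))\mathcal M\mathcal E$ on $\mathcal I$. On the other hand, Eq. (16) and $\tilde\rho\le4c$ give
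$$cP-\mathcal E-\tfrac{c^2}4\mathcal M=c^2(\tan\delta-\delta)+\int\Big(\big|\nabla\tilde q-\tfrac{ic}2\tilde q\big|^2+\tfrac c4\tilde\rho^2-\tfrac1{16}\tilde\rho^3\Big)\ge0 .$$
Thus $\Xi=\frac c2\sqrt{\mathcal M/\mathcal E}$ satisfies $1+\Xi^2\le(4/\sqrt3+o(1))\,\Xi$, so $\frac13-o(1)\le\Xi^2\le3+o(1)$. As $c=(4+o(1))r$, we obtain
$$C^{-1}\le\frac{r^2\mathcal M}{\mathcal E}\le C,\qquad 1-o(1)\le\frac{d\ln\mathcal E}{d\ln\mathcal M}\le10 .\tag{39}$$

By local well-posedness, $\|q\|_\infty$, and hence $r$, is comparable to $1$ up to a fixed small $t=t_0$. For $t\ge t_0$ we have $\mathcal M\ge|\varepsilon|/C$. If $\delta_1$ is small enough, Eq. (39) therefore gives
$$C^{-1}|\varepsilon|^{\sigma/4}\le r^2\le C|\varepsilon|^{-9}\quad\text{on }\mathcal I.\tag{40}$$
So $h\le|\varepsilon|^{3/4}$, and Eq. (31) applies whenever $\delta\ge\vartheta\equiv|\varepsilon|^{3\sigma/4}$. Lay consecutive windows from each moment at which $\delta$ reaches $\vartheta$. A completed window raises $\delta$ by at most $4\Delta s$ and an incomplete one by at most $\vartheta$. Hence
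$$\delta\le4(s+\vartheta)<\delta_1 .$$
Together with Eq. (40) and the continuation argument of Theorem 2, this shows that $\mathcal I=[0,s_2]$.

Since $\mathcal E\le16r^2\delta$, Eq. (38) now gives
$$\frac{d\ln\mathcal E}{ds}\ge\frac{3\pi-o(1)}\delta\ge\frac2{s+\vartheta}.$$
At $s=\vartheta$, Eqs. (39) and (40) give $\mathcal E\ge C^{-1}|\varepsilon|^{\sigma/4}\vartheta$. Therefore $\mathcal E(s_2)\ge C^{-1}|\varepsilon|^{-\sigma/2}$, and
$$\|q(t_2)\|_\infty\ge C^{-1}r^{1/2}\ge C^{-1}|\varepsilon|^{-\sigma/8}.$$

Finally, let $\delta_0\to0$. We have $Q_\zeta\to Q_{-1}$ pointwise, with convergent $L^2$ norms, and hence in $H^1$ by Eq. (11). The $H^1$ bound supplied by Eq. (40) is independent of $\delta_0$. Continuous dependence then transfers both existence and the lower bound to the datum $Q_{-1}$. ∎

## 6. Conclusion

For linear gain and loss, the adiabatic equations of Ref. 2 hold with a proved error bound on every range that avoids the algebraic limit. In that limit the radiation need not be negligible, and two estimates take over. Averaging forces $\delta$ to decrease under gain whenever it exceeds $(\varepsilon/\mathcal E)^\sigma$, and the energy balance makes $\mathcal E$ grow at a relative rate of order at least $1/\delta$. Together they give stable collapse. Global existence for the Gerdjikov–Ivanov and Chen–Lee–Liu equations thus fails under arbitrarily weak linear gain.

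Several questions remain. The exponents in our error terms are not optimal, and we have not determined the blow-up rate. Eq. (32) suggests collapse for all $a>\frac14$, whereas the proof needs $a>\frac38$. For the MNLSE with gain, Eq. (32) predicts broadening, and we do not describe that solution beyond the algebraic limit. The Proposition allows any perturbation, including the Raman term, but in that case the persistence of admissibility requires a separate argument.
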